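\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb, amsmath, mathtools}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\DeclarePairedDelimiterXPP\Prob[1]{\mathbb{P}}\{\}{}{#1}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Why do small fakes pass? A proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An adversary sees a standard normal vector $X$ in $\R^n$ and replaces it by $X+rt$, with $t$ taken from a given set $T$. Mendelson, Paouris and Vershynin proved that this can be detected when $r$ is slightly above twice the scaled Gaussian width of $T$, and that for highly symmetric $T$ it cannot be detected when $r$ is slightly below. We give a simpler proof with the same hypotheses and constants. The known proof of undetectability determines the structure of $T$, builds a strategy for the adversary, and shows that the strategy preserves the Gaussian law. We replace these steps by counting the vertices of the box $(\pm x_1,\ldots,\pm x_n)$ that a test accepts. The argument extends to compact groups of symmetries, and covers low-rank corruptions of a Gaussian matrix.
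\end{abstract}

\maketitle

\section{Introduction}

A forger who has seen the original knows where a change will be least visible. Mendelson, Paouris and Vershynin \cite{MPV} model this advantage as follows. The original is a standard normal random vector $X$ in $\R^n$. After looking at it, an adversary selects a ``trick'' $t$ from a set $T \subset \R^n$ and releases $X+rt$. A tester, who knows $T$ and the radius $r$, has to tell such a fake from an original.

The usual way to prove that the tester must fail is to manufacture a fake with nearly the right distribution. This asks for more than the conclusion requires.

\begin{question}
{\em Can we show that every test fails without designing a strategy for the adversary?}
\end{question}

We can, and this leads to a short proof of the main theorem of \cite{MPV}.

\subsection{Tests as sets}
We use the notation of \cite{MPV}. A test is identified with the measurable set $A \subset \R^n$ of points that it accepts. The originals that can be turned into an accepted fake form the set
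$$
A-rT = \{a-rt :\; a \in A,\ t \in T\}.
$$
The {\em detectability radius} $r(T)$ is the supremum of those $r>0$ for which no test achieves\footnote{If $A-rT$ is not measurable, we use outer probability. Our proofs of lower bounds apply verbatim with any measurable superset in place of $A-rT$.}
\begin{equation} \label{eq: goal}
\Prob{X \in A} \ge 0.9
\quad \text{and} \quad
\Prob{X \in A-rT} \le 0.1.
\end{equation}

\subsection{Related work}
If the trick has to be chosen before $X$ is seen, we are in the classical setting of signal detection; see \cite{DJ, ABDL} and the recent paper \cite{APV}. The adversary who sees $X$ was studied in \cite{MPV} and, concurrently, by Smirnov \cite{Smirnov}, who treated the sphere, the discrete cube and sparse versions of the cube. Both papers prove undetectability by constructing a transformation of the data, deterministic in \cite{MPV} and randomized in \cite{Smirnov}, that preserves the Gaussian measure. Huang \cite{Huang} disproved the conjecture of \cite{MPV} that a ``focused'' width determines $r(T)$ for every origin-symmetric set. We know of no earlier proof of the theorem below other than the original one.

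Two ingredients of our proof come from \cite{MPV}: the test used for the upper bound, and the idea of reversing the signs of the data on the support of a trick. The third, averaging a test over a group, is the classical device behind the Hunt--Stein theorem; see \cite[Chapter~8]{LR}. Our contribution is to notice that averaging makes the rest of the original argument unnecessary.

\subsection{Main results}
Define
\begin{equation} \label{eq: f}
f(x) = \sup_{t \in T} \frac{\ip{x}{t}}{\norm{t}_2^2},
\qquad
\bar{w}(T) = \E f(X),
\qquad
\rho(T) = \inf_{t \in T} \norm{t}_2.
\end{equation}
The last two quantities are the {\em scaled Gaussian width} and the {\em inradius} of $T$. Throughout, $T$ is nonempty and $\rho(T)>0$, so that the bounds below make sense.

\begin{theorem}[Detectability radius \cite{MPV}] \label{thm: main}
Every set $T \subset \R^n$ satisfies
$$
r(T) \le 2\bar{w}(T) + \frac{5}{\rho(T)}.
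$$
If $T$ is highly symmetric in the sense of Definition~\ref{def: symmetric}, then also
$$
r(T) \ge 2\bar{w}(T) - \frac{2}{\rho(T)}.
$$
\end{theorem}

Both bounds are $2\bar{w}(T)(1+o(1))$ as $\rho(T)\bar{w}(T) \to \infty$, which gives the informal statement \cite[Theorem~1.2]{MPV}. The full result, with arbitrary error probabilities, consists of \cite[Theorems~2.1 and~3.2]{MPV}. We prove these as Theorems~\ref{thm: upper} and~\ref{thm: lower}, and deduce Theorem~\ref{thm: main} in Section~\ref{s: radius}. The only result we import is Gaussian concentration, which the original proof also uses.

\subsection{Example: the adversary changes one of two coordinates} \label{s: example}
The idea is already visible in the plane. Let $T$ consist of the vectors of length at least $1$ on the two coordinate axes, and consider a rectangle with vertices $(\pm x_1, \pm x_2)$. Suppose that its horizontal sides are longer than $r$. Then the adversary can move each vertex to its horizontal neighbor, so the neighbor of a vertex in $A$ lies in $A-rT$. Hence $A-rT$ contains at least as many vertices as $A$ does. The same is true if the vertical sides are longer than $r$.

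The Gaussian density is equal at the four vertices. Integrating over all rectangles, we find that $\Prob{X \in A}$ exceeds $\Prob{X \in A-rT}$ by at most the measure of the square $[-r/2,r/2]^2$.

\subsection{What becomes simpler?}
The gain is in the lower bound, which is the harder half. Its proof in \cite{MPV} goes through four steps:
\begin{enumerate}
\item describing $T$ by a family of supports, each with a threshold for the norm;
\item computing $\bar{w}(T)$ and $\rho(T)$ from this description;
\item selecting a support $I(X)$ by a rule that depends only on $\abs{X_1},\ldots,\abs{X_n}$;
\item proving, by conditioning, that reversing the signs on the random set $I(X)$ preserves the law of $X$.
\end{enumerate}
None of these steps appears below. The first two give way to one application of the Cauchy--Schwarz inequality to a single trick. The last two disappear because we compare two counts at a fixed point $x$. A reflection is needed only to witness an inequality between these counts, so it does not matter how it depends on $x$, or even whether the dependence is measurable.

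\section{Why are large fakes caught?}

The Gaussian concentration inequality \cite[Theorem~5.5]{BLM} states that if $F:\R^n \to \R$ is $1$-Lipschitz and $Z = F(X)-\E F(X)$, then $\E e^{\lambda Z} \le e^{\lambda^2/2}$ for all $\lambda \in \R$. It applies to $F=\rho(T) f$, a supremum of linear functionals of norm at most $1$. Markov's inequality with $\lambda = \pm u/2$ then gives, for either sign and every $u>0$,
\begin{equation} \label{eq: concentration}
\Prob*{\pm\big(f(X)-\bar{w}(T)\big) \ge \frac{u}{2\rho(T)}} < e^{-u^2/8}.
\end{equation}
(Equality in Markov's inequality would force $\pm Z = u/2$ almost surely, whereas $\E Z=0$.)

The next proof is a condensed form of the one in \cite{MPV}.

\begin{theorem}[Large fakes are caught] \label{thm: upper}
Let $X$ be standard normal in $\R^n$, let $T \subset \R^n$ and $u>0$, and suppose that $r \ge 2\bar{w}(T) + u/\rho(T)$. Then some test $A$ satisfies
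$$
\Prob{X \in A} > 1-e^{-u^2/8}
\quad \text{and} \quad
\Prob{X \in A-rT} < e^{-u^2/8}.
$$
\end{theorem}

\begin{proof}
Take $A = \{f<r/2\}$. If $x = a-rt$ with $a \in A$ and $t \in T$, then
$$
f(-x) \ge \frac{\ip{rt-a}{t}}{\norm{t}_2^2} \ge r-f(a) > \frac{r}{2},
$$
so $-x \notin A$. Since $-X$ is distributed as $X$, we get $\Prob{X \in A-rT} \le \Prob{X \notin A}$. The last probability is less than $e^{-u^2/8}$ by \eqref{eq: concentration}.
\end{proof}

\section{Why do small fakes pass?}

We now carry out the count of Section~\ref{s: example} in any dimension, for the class of sets introduced in \cite[Definition~3.1]{MPV}.

\begin{definition}[High symmetry] \label{def: symmetric}
A set $T \subset \R^n$ is {\em highly symmetric} if the conditions $t \in T$, $\supp(y)=\supp(t)$ and $\norm{y}_2 \ge \norm{t}_2$ together imply $y \in T$.
\end{definition}

\begin{theorem}[Small fakes pass] \label{thm: lower}
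Let $X$ be standard normal in $\R^n$, let $T \subset \R^n$ be highly symmetric, let $u>0$, and suppose that $0 \le r \le 2\bar{w}(T) - u/\rho(T)$. Then every test $A$ satisfies
$$
\Prob{X \in A-rT} \ge \Prob{X \in A} - e^{-u^2/8}.
$$
\end{theorem}

\begin{proof}
The case $r=0$ is trivial, so let $r>0$. Let $G$ be the group of the $2^n$ diagonal matrices with diagonal entries $\pm1$. Each $g \in G$ preserves $T$ and the law of $X$. In particular, for any measurable set $B$, the proportion
$$
p_B(x) \coloneqq 2^{-n}\, \#\{g \in G :\; gx \in B\}
$$
satisfies $\E p_B(X) = \Prob{X \in B}$.

Fix a point $x$ with no zero coordinates and with $f(x)>r/2$. Take any $t \in T$ such that $2\ip{x}{t} > r\norm{t}_2^2$, and let $h \in G$ reverse the signs on $\supp(t)$. The vector $y = (hx-x)/r$ has the same support as $t$, and
\begin{equation} \label{eq: CS}
\norm{y}_2 \norm{t}_2 \ge -\ip{y}{t} = \frac{2}{r}\ip{x}{t} > \norm{t}_2^2.
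\end{equation}
Hence $y \in T$. For every $g \in G$ we have $gx = ghx - r\,gy$ with $gy \in T$, so $ghx \in A$ implies $gx \in A-rT$. Since $g \mapsto gh$ permutes $G$, this gives
\begin{equation} \label{eq: count}
p_A(x) = p_A(hx) \le p_{A-rT}(x).
\end{equation}

Almost surely $X$ has no zero coordinates, and then $p_A(X) \le p_{A-rT}(X) + \mathbf{1}_{\{f(X) \le r/2\}}$. Taking expectations, we obtain
\begin{equation} \label{eq: key}
\Prob{X \in A} \le \Prob{X \in A-rT} + \Prob{f(X) \le r/2}.
\end{equation}
The last term is less than $e^{-u^2/8}$ by \eqref{eq: concentration}.
\end{proof}

\begin{remark}[Concentration cannot be avoided]
Inequality \eqref{eq: key} was derived for every $r>0$ without using concentration. It says that the two error probabilities of any test add up to at least $\Prob{f(X)>r/2}$. So for highly symmetric $T$, the statement of Theorem~\ref{thm: upper} itself implies
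$$
\Prob*{f(X) > \bar{w}(T) + \frac{u}{2\rho(T)}} < 2e^{-u^2/8}.
$$
Up to the factor $2$, this is the upper tail bound that we imported.
\end{remark}

\subsection{Where is the threshold?} \label{s: radius}
It remains to choose $u$.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Since $e^{-25/8}<0.1$, Theorem~\ref{thm: upper} with $u=5$ provides a test satisfying \eqref{eq: goal} for every $r \ge 2\bar{w}(T)+5/\rho(T)$. For the lower bound, we may assume that $r = 2\bar{w}(T)-2/\rho(T)$ is positive. By Theorem~\ref{thm: lower} with $u=2$, any test with $\Prob{X \in A} \ge 0.9$ has $\Prob{X \in A-rT} \ge 0.9-e^{-1/2} > 0.1$. Thus \eqref{eq: goal} cannot be achieved at this radius.
\end{proof}

\section{Extensions to other data and other symmetries}

The proof of the main theorem is now complete. We close by recording what else the count gives, since it used little about the Gaussian law or the group of sign changes.

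\begin{theorem}[Small fakes pass: general symmetries] \label{thm: group}
Let $X$ be any random vector in $\R^n$, and let $G$ be a compact group of orthogonal matrices that preserve $T$ and the law of $X$. Let $r>0$, and let $E$ be a Borel set such that for each $x \in E$ there is $h \in G$ with $hx-x \in rT$. Then every Borel set $A$ satisfies
$$
\Prob{X \in A-rT} \ge \Prob{X \in A} - \Prob{X \notin E}.
$$
\end{theorem}

\begin{proof}
For a Borel set $B$, let $p_B(x)$ be the Haar probability of $\{g \in G : gx \in B\}$. Fubini's theorem gives $\E p_B(X) = \Prob{X \in B}$. Suppose that $B \supset A-rT$, and let $x \in E$ and $h$ be as in the statement. As before, $ghx \in A$ implies $gx \in B$. By right invariance of Haar measure, $p_A(x) = p_A(hx) \le p_B(x)$. Hence $p_A \le p_B + \mathbf{1}_{E^c}$ everywhere. Take expectations, and then the infimum over $B$.
\end{proof}

\subsection{Example: dependent coordinates}
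Let $T$ be highly symmetric. Suppose that the law of $X$ is invariant under sign changes of the coordinates, and that almost surely no coordinate vanishes. The proofs of Theorems~\ref{thm: upper} and~\ref{thm: lower}, stopped just before the use of concentration, show that for every $r>0$,
$$
\Prob{f(X)>r/2}
\le \inf_A \Big( \Prob{X \notin A} + \Prob{X \in A-rT} \Big)
\le 2\,\Prob{f(X) \ge r/2}.
$$
The coordinates need not be independent or bounded, as they are in \cite[Theorem~4.2]{MPV}. Some condition on zero coordinates is needed both here and there: if $X_n=0$ almost surely and all tricks have full support, then the test $\{x : x_n=0\}$ never errs.

\subsection{Example: the adversary adds a matrix of low rank}
Let $X$ be an $m \times m$ matrix with independent standard normal entries, and equip matrices with the Frobenius inner product. For $1 \le k<m$, the set
$$
T = \{t \in \R^{m \times m} :\; \operatorname{rank}(t) \le k,\ \norm{t}_F \ge 1\}
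$$
is not highly symmetric. However, left multiplication by the orthogonal group $G=O(m)$ preserves both $T$ and the law of $X$.

Suppose that $f(x)>r/2>0$, and take $t \in T$ with $2\ip{x}{t} > r\norm{t}_F^2$. Let $P$ be the orthogonal projection onto the column space of $t$, and let $h=I-2P$. Then $y=(hx-x)/r=-2Px/r$ has rank at most $k$. Since $Pt=t$, the computation \eqref{eq: CS} gives $\norm{y}_F>\norm{t}_F$, so $y \in T$.

Thus Theorem~\ref{thm: group} applies with $E=\{f>r/2\}$ and yields \eqref{eq: key}. The conclusions of Theorems~\ref{thm: lower} and~\ref{thm: main} therefore hold for this set as well. For $k=1$, the function $f$ is the operator norm, and we obtain
$$
2\E\norm{X}_{\mathrm{op}} - 2 \le r(T) \le 2\E\norm{X}_{\mathrm{op}} + 5.
$$

\end{document}
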